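\documentclass[11pt,leqno]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}

\title{An elementary approach to the inverse random source problem
for the attenuated Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li and Wang showed that the micro-correlation strength of a Gaussian source in
the attenuated Helmholtz equation is determined by the high frequency limit of
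the second moment of the wave field on an open set away from the source. This
paper gives a short proof of their theorem. The Helmholtz equation forces the
Fourier transform of a localized solution to concentrate near the sphere whose
radius is the wavenumber, and on this sphere the principal symbol of the
covariance is a constant multiple of the strength. The limit then follows from
the Plancherel theorem, in two and three dimensions at once, without conormal
distributions, stationary phase, or symbolic calculus. The same estimate shows
that one realization of the source suffices, with or without attenuation.
\end{abstract}

\section{Introduction}

In an inverse source problem, one observes a wave at some distance from where it
was emitted and asks what can be learned about the emitter. When the source is
random, the natural unknowns are its statistics. For a rough source, the
small-scale correlations govern the energy radiated at high frequencies, so one
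may hope to recover them from the amplitude of the wave alone.

The model studied here is
\begin{equation}\label{eq:model}
\Delta u+(k^2+\ii k\sigma)u=f\quad\text{in }\R^d,\qquad d\in\{2,3\},
\end{equation}
with wavenumber $k>0$ and constant attenuation $\sigma\ge0$. The source $f$ is a
centered Gaussian field supported in a bounded set $\cD$, and its covariance is
a pseudo-differential operator with principal symbol $\mu(y)|\xi|^{-2s}$. The
field $u=u(x;k)$ is observed in an open set $\cU$ at a positive distance from
$\cD$. The main theorem of Li and Wang \cite[Theorems 4.2 and 4.4--4.6]{LW}
states that
\begin{equation}\label{eq:T}
\lim_{k\to\infty}k^{2s+3-d}\,\E|u(x;k)|^2
=T(x):=\frac1{4(2\pi)^{d-1}}\int_{\R^d}
\frac{e^{-\sigma|x-y|}}{|x-y|^{d-1}}\mu(y)\,dy,\quad x\in\cU,
\end{equation}
and that $T|_{\cU}$ determines $\mu$. When $\sigma=0$, the expectation may be
replaced by a frequency average of one realization \cite[Proposition 4.7]{LW}.

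The proof in \cite{LW} follows the method of Lassas, P\"aiv\"arinta, and Saksman
\cite{LPS08} and of Li, Helin, and Li \cite{LHL}. The covariance kernel is
viewed as a conormal distribution, the phase $|x-y|-|x-z|$ is straightened by
coordinates adapted to each dimension, and the symbol is followed through the
changes of variables. In the plane, the Hankel function is also truncated after
three terms and the error is estimated in Sobolev spaces. Later near-field
results \cite{LWmax,LWbi} rest on oscillatory integrals of the same kind. The
survey \cite{Ma} describes this method and related stationary phase arguments.
The computation is much shorter when $f$ is tested against a plane wave, whose
Fourier transform is a point mass; see \cite{LL26} and \cite[Section 4]{WXZ}.
That computation, however, concerns other data, namely correlations of far-field
patterns or of Cauchy data on a sphere enclosing the source.

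The point of the present work is that every local solution of the Helmholtz
equation is almost as convenient as a plane wave. Since the principal symbol
depends on $\xi$ only through $|\xi|$, one needs to know the length of the
frequency vector but not its direction. The length is prescribed by the
equation, so the phase of the Green function never has to be examined. This has
three consequences. First, \eqref{eq:T} follows for both dimensions from one
elementary inequality, for every $s\ge0$ and with a uniform error $O(k^{-1})$.
Second, the Sobolev regularity hypotheses of \cite{LW} are not needed. Third, the
single realization formula follows from the same inequality for every
$\sigma\ge0$. We also prove directly that $T|_{\cU}$ determines $\mu$, with no
condition on the shapes of $\cD$ and $\cU$. Apart from basic analysis, the only
facts quoted are two classical formulas for the fundamental solution,
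\eqref{eq:hankel} and \eqref{eq:heat}, and the Gaussian fourth moment identity.

Several ingredients are borrowed. The concentration of solutions on the
characteristic set is a standard principle of semiclassical analysis
\cite[Chapter 5]{Z12}, and Colin de Verdi\`ere \cite{CdV} applied the
semiclassical calculus to correlations of noise-driven waves. Estimating an
operator through the Fourier transform of its symbol in the space variable is
the device of Kohn and Nirenberg \cite{KN65}. In the uniqueness proof, the
iterated Laplacians and the final Gaussian deconvolution are as in
\cite{LHL,LW}, while the use of a moment problem and the heat kernel is modeled
on arguments for nonlocal operators such as \cite{FGKU}. The reduction of
ergodicity to the decay of correlations is taken from \cite{LPS08,LHL}, and the
last step there is the classical proof of the strong law of large numbers along
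the squares.

Section \ref{sec:source} fixes the assumption on the source. Section
\ref{sec:direct} recalls the fundamental solution and proves the concentration
estimate. Section \ref{sec:inverse} treats the second moment, uniqueness, and
ergodicity in turn, and Section \ref{sec:conc} contains closing comments.

\section{Random source}\label{sec:source}

Let $\cD$ and $\cU$ be nonempty bounded open subsets of $\R^d$ with
$\operatorname{dist}(\cU,\cD)=r_0>0$. We write
$\hat\psi(\xi)=\int e^{-\ii y\cdot\xi}\psi(y)\,dy$ for the Fourier transform,
$\|\cdot\|$ for the norm of $L^2(\R^d)$, and $\langle\cdot,\cdot\rangle$ for the
bilinear pairing of distributions with test functions. Integrals without a
stated domain are over $\R^d$.

Let $f$ be a real-valued random distribution such that $\langle f,\varphi\rangle$
is a centered Gaussian variable for each real $\varphi\in C_0^\infty(\R^d)$. Its
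covariance operator $Q_f$ is defined by
\begin{equation}\label{eq:cov}
\E[\langle f,\varphi\rangle\langle f,\psi\rangle]
=\langle Q_f\psi,\varphi\rangle,\qquad\varphi,\psi\in C_0^\infty(\R^d).
\end{equation}
Both sides are bilinear, so the test functions may be complex-valued. The
following is \cite[Assumption 2.1]{LW} without the upper bound on $s$.

\begin{assumption}\label{as:f}
Almost surely, $f$ is supported in $\cD$. Moreover, $Q_f$ is a classical
pseudo-differential operator whose principal symbol equals $\mu(y)|\xi|^{-2s}$
for some $s\ge0$ and some nonnegative $\mu\in C_0^\infty(\cD)$.
\end{assumption}

Under this assumption,
\begin{equation}\label{eq:Q}
(Q_f\psi)(y)=\frac1{(2\pi)^d}\int e^{\ii y\cdot\xi}c(y,\xi)\hat\psi(\xi)\,d\xi,
\end{equation}
where $c$ is smooth and $c-\mu|\xi|^{-2s}$ is a symbol of order $-2s-1$ for
$|\xi|\ge1$. We have $c(y,\xi)=0$ for $y\notin\overline{\cD}$, because every
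$Q_f\psi$ vanishes there. Since $|\xi|^{-2s}-(1+|\xi|)^{-2s}=O(|\xi|^{-2s-1})$
at infinity, it follows that
\begin{equation}\label{eq:symbol}
c(y,\xi)=\mu(y)(1+|\xi|)^{-2s}+c_1(y,\xi),\qquad
|\partial_y^\beta c_1(y,\xi)|\le C_\beta(1+|\xi|)^{-2s-1}
\end{equation}
for all $y,\xi\in\R^d$ and all multi-indices $\beta$. No estimate on the
$\xi$-derivatives of $c$ will be used.

Below, $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$. The constant $C$ may
depend on $d$, $s$, $\sigma$, $\cD$, $\cU$, and $c$, but not on the wavenumbers,
the point $x\in\cU$, or the functions against which $f$ is tested.

\section{Direct scattering problem}\label{sec:direct}

Put $\cV=\{y:\operatorname{dist}(y,\cD)<r_0/2\}$ and denote the norm of
$L^2(\cV)$ by $\|\cdot\|_{\cV}$. Fix $\chi\in C_0^\infty(\cV)$ with
$0\le\chi\le1$ and $\chi=1$ near $\overline{\cD}$. Then
$\langle f,v\rangle=\langle f,\chi v\rangle$ is defined for every
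$v\in C^\infty(\cV)$.

\subsection{Fundamental solution}

For $k\ge1$, let
\begin{equation}\label{eq:kappa}
\kappa=k(1+\ii\sigma/k)^{1/2}=k+\frac{\ii\sigma}2+O(k^{-1}),
\end{equation}
where the square root is the principal one. The outgoing fundamental solution of
$-\Delta-\kappa^2$ is
\[
\Phi_\kappa(x)=\frac{\ii}4H_0^{(1)}(\kappa|x|)\quad(d=2),\qquad
\Phi_\kappa(x)=\frac{e^{\ii\kappa|x|}}{4\pi|x|}\quad(d=3).
\]
As in \cite[Theorem 3.3]{LW}, the wave field is the outgoing solution
$u=-\Phi_\kappa*f$ of \eqref{eq:model}. This convolution makes sense for any
compactly supported distribution $f$ and is smooth off the support of $f$. For
$x\in\cU$, we thus have
\begin{equation}\label{eq:u}
k^{\frac{3-d}2}u(x;k)=-\langle f,v_k\rangle,\qquad
v_k(y):=k^{\frac{3-d}2}\Phi_\kappa(x-y),\quad y\in\cV.
\end{equation}

For each $a>0$, the Hankel function satisfies \cite[Section 9.2]{AS}
\begin{equation}\label{eq:hankel}
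H_0^{(1)}(z)=\Big(\frac2{\pi z}\Big)^{1/2}e^{\ii(z-\pi/4)}
\big(1+O(|z|^{-1})\big),\qquad |z|\ge a,\quad 0\le\arg z\le\frac\pi2,
\end{equation}
with a constant depending on $a$. On $\cU\times\cV$, the distance $|x-y|$ stays
in a compact subset of $(0,\infty)$. Hence \eqref{eq:kappa}, together with
\eqref{eq:hankel} if $d=2$, gives
\begin{equation}\label{eq:modulus}
|v_k(y)|^2=\frac1{4(2\pi)^{d-1}}\frac{e^{-\sigma|x-y|}}{|x-y|^{d-1}}+O(k^{-1})
\end{equation}
uniformly for $x\in\cU$, $y\in\cV$, and $k\ge1$. In particular,
$\|v_k\|_{\cV}\lesssim1$.

\subsection{Concentration in frequency}

Let $\cH_k$ be the set of functions $v\in C^\infty(\cV)\cap L^2(\cV)$ which
satisfy
\[
\Delta v+(k^2\pm\ii k\sigma)v=0\quad\text{in }\cV
\]
for one of the two signs. It contains $v_k$ and $\overline{v_k}$. The distance
from $\xi$ to the sphere of radius $k$ is measured by the weight
\[
\rho_k(\xi)=1+\big||\xi|-k\big|.
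\]

\begin{lemma}\label{lm:sphere}
For $N\ge0$ and $\varphi\in C_0^\infty(\cV)$, there is a constant
$C=C(N,\varphi,\sigma)$ such that
\[
\|\rho_k^N\,\widehat{\varphi v}\|\le C\|v\|_{\cV}
\qquad\text{for all }k\ge1\text{ and }v\in\cH_k.
\]
\end{lemma}

\begin{proof}
By the product rule and the equation for $v$,
\[
(\Delta+k^2)(\varphi v)
=\mp\ii k\sigma\varphi v+2\nabla\cdot(v\nabla\varphi)-v\Delta\varphi .
\]
Take the Fourier transform and divide by $k+|\xi|$, which is at least as large
as each of $k$, $|\xi|$, and $1$. This gives
\[
\rho_k|\widehat{\varphi v}|\le(1+\sigma)|\widehat{\varphi v}|
+2\sum_{j=1}^d|\widehat{v\partial_j\varphi}|+|\widehat{v\Delta\varphi}|.
\]
Multiplying by $\rho_k^N$, we see that the assertion for $N$ and all $\varphi$
implies the assertion for $N+1$ and all $\varphi$. For $N=0$, it follows from the
Plancherel theorem. It therefore holds for all integers $N\ge0$, and hence for
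all $N\ge0$ since $\rho_k\ge1$.
\end{proof}

\section{Inverse scattering problem}\label{sec:inverse}

Assumption \ref{as:f} is in force throughout this section, and the two
dimensions are handled together.

\subsection{Second moment}

We first show that, on solutions of the Helmholtz equation, the covariance acts
to leading order as multiplication by $k^{-2s}\mu$.

\begin{proposition}\label{prop:cov}
For $k\ge1$, $v\in\cH_k$, and $g\in C^\infty(\cV)\cap L^2(\cV)$,
\[
\Big|k^{2s}\,\E[\langle f,v\rangle\langle f,g\rangle]-\int_{\cV}\mu vg\,dy\Big|
\lesssim k^{-1}\|v\|_{\cV}\|g\|_{\cV}.
\]
\end{proposition}

\begin{proof}
Let $b(y,\xi)=k^{2s}c(y,\xi)-\mu(y)$ and $m=1+|\xi|$. By \eqref{eq:symbol},
\[
b=k^{2s}\big[(m^{-2s}-k^{-2s})\mu+c_1\big].
\]
The triangle inequality gives $|m-k|\le\rho_k$ and
$k\le|\xi|+||\xi|-k|\le m\rho_k$. Thus $\min(m,k)\ge k/\rho_k$. This bound and
the mean value theorem yield
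\[
m^{-2s-1}\le(\rho_k/k)^{2s+1},\qquad
|m^{-2s}-k^{-2s}|\le2s\,\rho_k\,(\rho_k/k)^{2s+1}.
\]
Hence $|\partial_y^\beta b|\lesssim k^{-1}\rho_k^{2s+2}$ for $|\beta|\le d+1$.
Let $\hat b(\eta,\xi)$ be the Fourier transform of $b$ in $y$. Since $b$
vanishes for $y\notin\overline{\cD}$, integration by parts gives
\begin{equation}\label{eq:bhat}
|\hat b(\eta,\xi)|\lesssim k^{-1}(1+|\eta|)^{-d-1}\rho_k(\xi)^{2s+2}.
\end{equation}

By \eqref{eq:cov}, \eqref{eq:Q}, and Fourier inversion, the difference to be
estimated equals
\begin{align*}
&\frac1{(2\pi)^d}\iint(\chi g)(y)\,e^{\ii y\cdot\xi}\,b(y,\xi)\,
\widehat{\chi v}(\xi)\,d\xi\,dy\\
&\qquad=\frac1{(2\pi)^{2d}}\iint\hat b(\eta,\xi)\,\widehat{\chi v}(\xi)\,
\widehat{\chi g}(-\xi-\eta)\,d\xi\,d\eta .
\end{align*}
The integrals converge absolutely because $\chi v$ and $\chi g$ are test
functions. Insert \eqref{eq:bhat}, apply the Cauchy--Schwarz inequality in
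$\xi$, and integrate in $\eta$. The result is at most a constant times
\[
k^{-1}\|\rho_k^{2s+2}\,\widehat{\chi v}\|\,\|\widehat{\chi g}\|
\lesssim k^{-1}\|v\|_{\cV}\|g\|_{\cV},
\]
by Lemma \ref{lm:sphere} and the Plancherel theorem.
\end{proof}

\begin{theorem}\label{tm:main}
Let $T$ be the function defined in \eqref{eq:T}. Uniformly for $x\in\cU$ and
$k\ge1$,
\[
k^{2s+3-d}\,\E|u(x;k)|^2=T(x)+O(k^{-1}).
\]
\end{theorem}

\begin{proof}
Since $f$ is real, $\overline{\langle f,v_k\rangle}=\langle f,\overline{v_k}\rangle$.
By \eqref{eq:u} and Proposition \ref{prop:cov} with $v=v_k$ and
$g=\overline{v_k}$, the left-hand side is $\int_{\cV}\mu|v_k|^2dy+O(k^{-1})$.
It remains to insert \eqref{eq:modulus}.
\end{proof}

\subsection{Uniqueness}

We write the kernel $G(x)=e^{-\sigma|x|}|x|^{1-d}$ as a superposition of
fundamental solutions with imaginary wavenumbers. Let
$p_\tau(x)=(4\pi\tau)^{-d/2}e^{-|x|^2/(4\tau)}$ be the heat kernel. For $t>0$ and
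$x\ne0$, we have the classical formulas \cite[Section 6.23]{LiebLoss}
\begin{equation}\label{eq:heat}
\Phi_{\ii t}(x)=\int_0^\infty e^{-t^2\tau}p_\tau(x)\,d\tau>0,\qquad
\Delta\Phi_{\ii t}(x)=t^2\Phi_{\ii t}(x).
\end{equation}
When $d=3$, the first one extends to $t=0$ by monotone convergence. We claim that
\begin{equation}\label{eq:mixture}
G(x)=\int_\sigma^\infty\Phi_{\ii t}(x)\,w(t)\,dt,\qquad
w(t)=\begin{cases}4t\,(t^2-\sigma^2)^{-1/2},&d=2,\\ 4\pi,&d=3.\end{cases}
\end{equation}
For $d=3$, this is the integral of an exponential. For $d=2$, substitute
$t^2=\sigma^2+\lambda^2$ and use \eqref{eq:heat} together with
$\int_0^\infty e^{-\lambda^2\tau}d\lambda=\pi(4\pi\tau)^{-1/2}$. The integral in
\eqref{eq:mixture} becomes
\[
4\pi\int_0^\infty e^{-\sigma^2\tau}(4\pi\tau)^{-3/2}e^{-|x|^2/(4\tau)}\,d\tau,
\]
which equals $e^{-\sigma|x|}/|x|$ by the three-dimensional case of
\eqref{eq:heat}.

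\begin{theorem}\label{tm:unique}
The restriction of $T$ to $\cU$ determines $\mu$.
\end{theorem}

\begin{proof}
Let $\nu\in C_0^\infty(\cD)$ be the difference of two strengths with the same
data, so that $G*\nu=0$ in $\cU$. Fix $\varphi\in C_0^\infty(\cU)$ and set
\[
h(t)=w(t)\int\varphi(x)\,(\Phi_{\ii t}*\nu)(x)\,dx,\qquad t>\sigma.
\]
This function is continuous. It is integrable by \eqref{eq:mixture}, since
$\Phi_{\ii t}$ and $w$ are positive and $G$ is bounded on $\{|x|\ge r_0\}$. For
large $t$, it is bounded by a multiple of $e^{-r_0t}$, by the formula for
$\Phi_{\ii t}$ if $d=3$ and by \eqref{eq:hankel} if $d=2$. Integration by parts,
\eqref{eq:heat}, \eqref{eq:mixture}, and Fubini's theorem give
\[
\int_\sigma^\infty t^{2n}h(t)\,dt=\int(\Delta^n\varphi)\,(G*\nu)\,dx=0,
\qquad n=0,1,2,\dots.
\]
The cosine transform $\int_\sigma^\infty\cos(tz)h(t)\,dt$ is holomorphic in the
strip $|\Im z|<r_0$, and we have just shown that its Taylor series at $z=0$
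vanishes. Hence the transform is identically zero, and so is $h$.

Since $\varphi$ was arbitrary, we obtain
\[
0=(\Phi_{\ii t}*\nu)(x)=\int_0^\infty e^{-t^2\tau}(p_\tau*\nu)(x)\,d\tau,
\qquad x\in\cU,\quad t>\sigma.
\]
The function $\tau\mapsto(p_\tau*\nu)(x)$ is bounded and continuous, so it
vanishes by the uniqueness theorem for the Laplace transform. In particular, the
real analytic function $p_1*\nu$ vanishes in $\cU$ and therefore in $\R^d$. Its
Fourier transform is $e^{-|\xi|^2}\hat\nu(\xi)$, whence $\nu=0$.
\end{proof}

\begin{remark}
Theorem \ref{tm:unique} is an antilocality property of convolution with $G$. If
$\sigma=0$, then $G$ is a Riesz kernel, for which the property is well known
\cite{IM20}. If $d=2$, then $G$ is a multiple of the kernel of
$(\sigma^2-\Delta)^{-1/2}$, and the property goes back to Reeh and Schlieder;
see \cite{Mas72}. The proof above does not rely on these results.
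\end{remark}

\subsection{Ergodicity}

Waves with distant wavenumbers concentrate near distant spheres and are
therefore almost uncorrelated. This allows us to remove the expectation.

\begin{theorem}\label{tm:ergodic}
For every $\sigma\ge0$ and $x\in\cU$,
\begin{equation}\label{eq:ergodic}
\lim_{K\to\infty}\frac1{K-1}\int_1^Kk^{2s+3-d}|u(x;k)|^2\,dk=T(x)
\quad\text{almost surely}.
\end{equation}
Consequently, with probability one, $\mu$ is determined by the amplitudes
$|u(x;k)|$, $x\in\cU$, $k\ge1$, of a single realization.
\end{theorem}

\begin{proof}
Let $X_k=k^s\langle f,v_k\rangle$, so that the integrand in \eqref{eq:ergodic} is
$|X_k|^2$. The real and imaginary parts of these variables are jointly Gaussian
and centered. The paths $k\mapsto X_k$ are continuous, since $k\mapsto\chi v_k$
is continuous into $C_0^\infty(\cV)$.

Let $1\le\ell\le k$ and $g\in\{v_\ell,\overline{v_\ell}\}\subset\cH_\ell$. The
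triangle inequality gives $1+k-\ell\le\rho_k(\xi)\rho_\ell(-\xi)$. By Lemma
\ref{lm:sphere} with $N=1$,
\[
\Big|\int_{\cV}\mu v_kg\,dy\Big|
=\frac1{(2\pi)^d}\Big|\int\widehat{\mu v_k}(\xi)\,\widehat{\chi g}(-\xi)\,d\xi\Big|
\le\frac{\|\rho_k\,\widehat{\mu v_k}\|\,\|\rho_\ell\,\widehat{\chi g}\|}{1+k-\ell}
\lesssim\frac1{1+k-\ell}.
\]
Since $(k\ell)^s\le k^{2s}$ and $k^{-1}\le(1+k-\ell)^{-1}$, Proposition
\ref{prop:cov} now yields
\[
|\E[X_kX_\ell]|+|\E[X_k\overline{X_\ell}]|\lesssim(1+|k-\ell|)^{-1}.
\]
By symmetry, this holds for all $k,\ell\ge1$. The Gaussian fourth moment identity
(Isserlis' formula) then gives
\[
\operatorname{Cov}(|X_k|^2,|X_\ell|^2)
=|\E[X_kX_\ell]|^2+|\E[X_k\overline{X_\ell}]|^2\lesssim(1+|k-\ell|)^{-2}.
\]

Put $I(K)=\int_1^K|X_k|^2dk$. Integrating the last bound over $[1,K]^2$ shows
that $\operatorname{Var}I(K)\lesssim K$. Therefore
\[
\E\sum_{n=1}^\infty\Big(\frac{I(n^2)-\E I(n^2)}{n^2}\Big)^2
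\lesssim\sum_{n=1}^\infty\frac1{n^2}<\infty,
\]
and the terms of the series on the left tend to zero almost surely. Theorem
\ref{tm:main} gives $\E I(K)/K\to T(x)$, so $I(n^2)/n^2\to T(x)$ almost surely.
Since $I$ is nondecreasing and $(n+1)^2/n^2\to1$, this proves \eqref{eq:ergodic}.

With probability one, \eqref{eq:ergodic} holds simultaneously at all points of a
fixed countable dense subset of $\cU$. These values determine the continuous
function $T|_{\cU}$, and Theorem \ref{tm:unique} applies.
\end{proof}

\section{Conclusion}\label{sec:conc}

The recovery theorem of \cite{LW} has been derived from the fact that a localized
solution of the Helmholtz equation has its frequencies near the sphere
$|\xi|=k$. The high frequency limit uses only the equation satisfied by the
Green function and the leading term of its modulus. Attenuation contributes one
harmless term to the proof of Lemma \ref{lm:sphere}, which is why the single
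realization formula persists for $\sigma>0$.

The argument relies on the isotropy of the principal symbol. If that symbol
depended on $\xi/|\xi|$, the direction of propagation would have to be tracked as
well. On the other hand, Proposition \ref{prop:cov} requires the equation only
near the source, so it may be useful when obstacles or inhomogeneities are
present elsewhere. The behavior of $|v_k|^2$ and the injectivity of the resulting
integral transform would then need a separate study.

\end{document}
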